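\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\M}{\mathrm{Mat}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
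\newcommand{\n}[1]{\|{#1}\|}

\title{On commuting pairs in arbitrary sets of $d\times d$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a finitely supported probability measure on the $d\times d$ matrices over a field, and let $T(\mu)$ be the probability that two independent samples commute. We find two subalgebras which commute with each other, each of measure at least $T(\mu)^{d-1}/(16d)$, and one of dimension at most $\lfloor d^2/4\rfloor+1$. This dimension is optimal, and over finite fields the exponent cannot be taken below $d-2$. The result extends a theorem of Mudgal for $d=2$, whose sharp form we also determine. We further show that $2\times2$ matrices with entries in a finite set $\A\subset\RR$ form at most $|\A|^{49/9+o(1)}$ commuting pairs, where the previous exponent was $11/2-c$ for an unspecified $c>0$. Mudgal conjectured the exponent $5$. We do not prove this, but we show that it would imply a bound for split primes in towers of number fields of a kind known to us only under the generalised Riemann hypothesis.
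\end{abstract}

\maketitle

\section{Introduction}

A theorem of Neumann \cite{Ne} explains the structure of a finite group in which a positive proportion of pairs commute. For integer matrices in a box, commuting pairs have been counted by Browning--Sawin--Wang \cite{BSW}, Chapman--Mudgal \cite{CM} and Luo--Song--Zeng \cite{LSZ}. Mudgal \cite{Mu} raised two questions about arbitrary sets. What does a set of $d\times d$ matrices with many commuting pairs look like? How many commuting pairs can there be when the entries range over a given finite set? He treated both for $d=2$. Here we answer the first question for every $d$ and improve the known bound in the second.

Let $\FF$ be a field, let $d\ge2$ and let $\mu$ be a finitely supported probability measure on $\M_d(\FF)$. We write
\[
T(\mu)=\sum_{XY=YX}\mu(X)\mu(Y),\qquad
\delta(\mu)=\max\{\mu(\sU):\dim\sU\le\lfloor d^2/4\rfloor+1\},
\]
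the maximum being over linear subspaces. The main result of \cite{Mu} states that $T(\mu)\le8\delta(\mu)$ when $d=2$ and $\FF=\RR$. We begin by recording its sharp form, which has a very short proof.

\begin{theorem}\label{sharp}
If $d=2$, then $T(\mu)\le2\delta(\mu)-\delta(\mu)^2$.
\end{theorem}

To see that this is best possible over $\RR$, let $X_i=\left(\begin{smallmatrix}i^2&1\\ i&0\end{smallmatrix}\right)$ for $i\in[N]=\{1,\dots,N\}$. Give the identity mass $t\in(0,1)$ and each $X_i$ mass $(1-t)/N$. As $N\to\infty$, we have $\delta(\mu)\to t$ and $T(\mu)\to2t-t^2$.

In higher dimensions, many commuting pairs need not come from a commutative set. If $\mu$ is uniform on the $4\times4$ matrices $\mathrm{diag}(X_i,0)$ and $\mathrm{diag}(0,X_i)$, then $T(\mu)\ge1/2$, while every commutative subalgebra has measure at most $1/N$. We therefore say that $\sU,\sV\subseteq\M_d(\FF)$ \emph{commute with each other} if $XY=YX$ for all $X\in\sU$ and $Y\in\sV$. Our main structural result is the following.

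\begin{theorem}\label{main}
Let $r,s$ be positive integers with $r+s=2d-2$. There are subalgebras $\sU,\sV$ of $\M_d(\FF)$ which commute with each other and satisfy
\[
\mu(\sU)\ge\frac{T(\mu)^{r}}{16d}\qquad\text{and}\qquad\mu(\sV)\ge\frac{T(\mu)^{s}}{16d}.
\]
In particular, both measures can be made at least $T(\mu)^{d-1}/(16d)$.
\end{theorem}

Conversely, any such pair gives $T(\mu)\ge\mu(\sU)\mu(\sV)$. Combining Theorem \ref{main} with a two-sided version of Schur's theorem \cite{Sc} on commutative matrix algebras, we obtain Mudgal's theorem in every dimension.

\begin{corollary}\label{cor}
For every $d\ge2$, one has $T(\mu)\le32\,\delta(\mu)^{1/(d-1)}$.
\end{corollary}

The dimension $\lfloor d^2/4\rfloor+1$ cannot be lowered, even if one only asks that $T(\mu)\to0$ as $\delta(\mu)\to0$. Indeed, $\M_d(\RR)$ has a commutative subalgebra of this dimension, and we may take $\mu$ uniform on a large grid in it. As a statement about all fields, the exponent $d-1$ in Theorem \ref{main} is optimal for $d\le3$, and is within $1$ of optimal for every $d$. Over $\RR$ it cannot be taken below $(d-2)/2$, and we do not determine its best value. These examples appear in \S3.

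Theorem \ref{main} is related to the search for complete bipartite subgraphs in point--hyperplane incidence graphs, studied by Apfelbaum--Sharir \cite{AS}, Singer--Sudan \cite{SS} and Milojevi\'c--Sudakov--Tomon \cite{MST}. Our probabilistic step is a form of dependent random choice, close to the arguments of \cite{MST}. The observation specific to matrices is that commutation is detected by one alternating form of rank $2d-2$. This is why the exponent is linear in $d$, although the ambient dimension is $d^2$.

We now turn to the second question. For a finite set $\A\subset\RR$, let $T(\A)$ be the number of commuting pairs of $2\times2$ matrices with entries in $\A$. Up to $O(|\A|^5)$, this is the energy of $(\A\setminus\{0\})\times\A$ in the affine group, see \cite{Mu,PRRW}. The Szemer\'edi--Trotter theorem gives $T(\A)\ll|\A|^{11/2}$. As noted in \cite{Mu}, work of Rudnev--Shkredov \cite{RS} improves this to $|\A|^{11/2-c}$ for some unspecified $c>0$. We save $1/18$.

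\begin{theorem}\label{sets}
For every finite set $\A\subset\RR$ with $|\A|\ge2$, one has
\[
T(\A)\ll|\A|^{5+4/9}(\log2|\A|)^{O(1)}.
\]
\end{theorem}

The proof uses Shkredov's eigenvalue method \cite{Sh}, see also \cite{MRSS}, and its numerology is that of his argument for the additive energy of multiplicative subgroups. The difficulty is that $\A$ need not be multiplicatively structured. We use a weak substitute for invariance under dilations, whose cost is exactly recovered when we sum over all ratios.

For a finitely supported probability measure $\nu$ on $\RR$, let $\mu_\nu$ be the law of a $2\times2$ matrix with independent entries of law $\nu$. Mudgal \cite[Theorem 1.7]{Mu} proved that $T(\mu_\nu)\ll\n{\nu}_2^{5+c}+\nu(0)^3$ for some $c>0$. We show in \S5 that any bound for sets transfers to measures with no loss in the exponent, which gives the following.

\begin{theorem}\label{measures}
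For every $\eps>0$, one has $T(\mu_\nu)\ll_\eps\n{\nu}_2^{5+1/9-\eps}+\nu(0)^3$.
\end{theorem}

These estimates fall short of the expected truth \cite[Conjecture 1.8]{Mu}.

\begin{conjecture}[Mudgal]\label{conj}
For all $\eps>0$ and all finite $\A\subset\RR$, one has $T(\A)\ll_\eps|\A|^{5+\eps}$.
\end{conjecture}

We leave this open, but prove two results about it. The first uses a construction in the style of G\'al \cite{Ga}, and shows that $|\A|^\eps$ cannot be replaced by a power of $\log|\A|$.

\begin{proposition}\label{lower}
There are $c>0$ and arbitrarily large sets $\A\subset\mathbb{N}$ such that
\[
T(\A)\ge|\A|^5\exp\Big(c\sqrt{\log|\A|/\log\log|\A|}\Big).
\]
\end{proposition}

Number fields of large degree were recently used to disprove the unit distance conjecture \cite{ABG} and the sum-product conjecture over $\RR$ \cite{BSSZ}. Borrowing that idea does not give us a counterexample here. It shows instead that Conjecture \ref{conj} has strong arithmetic consequences. For a number field $K$ of degree $k$, write $\mathrm{rd}(K)=|\mathrm{disc}(K)|^{1/k}$.

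\begin{theorem}\label{fields}
Assume Conjecture \ref{conj}. Let $K_1,K_2,\dots$ be totally real number fields with degrees tending to infinity, and let $\cP$ be a finite set of primes which split completely in each $K_i$. Then
\[
\liminf_{i\to\infty}\mathrm{rd}(K_i)\ge\Big(\frac{\Gamma(1/4)}{\Gamma(3/4)}\Big)^4\prod_{p\in\cP}(1+p^{-1/2})^4.
\]
\end{theorem}

The constant here is $76.6\ldots$, while Odlyzko's classical unconditional bound is $60.8\ldots$, see \cite{Od}. More significantly, the conjecture implies that $\sum p^{-1/2}$ converges when $p$ runs over the primes splitting completely in an infinite totally real tower of bounded root discriminant. For unramified towers, Ihara \cite{Ih} proved a slightly stronger statement under the generalised Riemann hypothesis. We know of no unconditional proof.

The paper is arranged as follows. In \S2 we collect incidence estimates and facts about affine energies. We prove Theorems \ref{sharp} and \ref{main} and Corollary \ref{cor} in \S3, Theorem \ref{sets} in \S4 and Theorem \ref{measures} in \S5. Proposition \ref{lower} and Theorem \ref{fields} are proved in \S6.

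\textbf{Notation.} The symbols $\ll$ and $O(\cdot)$ have their usual meaning, with subscripts showing dependence on parameters. We write $X\lesssim Y$ for $X\ll Y(\log2n)^{O(1)}$, where $n$ bounds the sizes of the underlying sets. We let $r_U(x)$ be the number of pairs $(u,u')\in U^2$ with $u-u'=x$, and we let $E_{ij}$ be the matrix units.

\section{Preliminaries}

The Szemer\'edi--Trotter theorem \cite{ST} states that $m$ points and $l$ lines in $\RR^2$ have $O((ml)^{2/3}+m+l)$ incidences. We use two standard consequences. First, if $|D|\le n$, then $O(n^4/k^3)$ lines contain at least $k\ge2$ points of $D\times D$, and so
\begin{equation}\label{triples}
|\{(p_0,p_1,p_2)\in(D\times D)^3\text{ collinear}:p_0\ne p_1\}|\lesssim n^4.
\end{equation}
Secondly, let $\mathcal L$ be a finite set of affine maps of $\RR$, let $Y\subset\RR$ be finite, and let $X$ be the set of $x$ having at least $\tau$ representations $x=\ell(y)$ with $\ell\in\mathcal L$ and $y\in Y$. Counting incidences with $Y\times X$, we find an absolute constant $K_0$ such that
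\begin{equation}\label{rich}
|X|\ll|\mathcal L|^2|Y|^2\tau^{-3}+|\mathcal L|\tau^{-1}\qquad\text{whenever }\tau\ge K_0|Y|.
\end{equation}

Given finite sets $B\subset\RR^\times$ and $D\subset\RR$, put
\[
\rho_B(x)=|\{(b,a,a')\in B\times D^2:b(a-a')=x\}|=\sum_{b\in B}r_{bD}(x).
\]

\begin{lemma}\label{rho}
If $|B|,|D|\le n$ and $\tau\ge1$, then $|\{x:\rho_B(x)\ge\tau\}|\ll|B|^2n^4\tau^{-3}$. Hence $\sum_x\rho_B(x)^3\lesssim|B|^2n^4$.
\end{lemma}

\begin{proof}
If $\tau<K_0n$, we use $\sum_x\rho_B(x)\le|B|n^2$. Otherwise we apply \eqref{rich} to $Y=D$ and the maps $y\mapsto b(y-a')$. We may assume that $\tau\le|B|n$, in which case the second term is also $O(|B|^2n^4\tau^{-3})$.
\end{proof}

The next estimate is a version of a lemma of Konyagin--Shkredov \cite{KS}.

\begin{lemma}\label{third}
Let $U,S\subset\RR^\times$ and $Y\subset\RR$ be finite and non-empty, and let $t>0$. Suppose that for each $u\in U$ there are at least $t$ elements $s\in S$ with $us\in Y$. Then
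\[
\sum_xr_U(x)^3\ll|Y|^2|S|^2|U|^2t^{-3}\log(2|U|).
\]
\end{lemma}

\begin{proof}
For $1\le\tau\le|U|$, it suffices to show that $X=\{x:r_U(x)\ge\tau\}$ has size $O(|Y|^2|S|^2|U|^2(t\tau)^{-3})$. Note that $t\le\min(|S|,|Y|)$ and $t|U|\le|Y||S|$. If $t\tau<K_0|Y|$, the claim follows from $|X|\le|U|^2/\tau$ and $t\le|S|$. Otherwise we apply \eqref{rich} to the maps $y\mapsto y/s-u'$ with $(s,u')\in S\times U$, under which each $x\in X$ has at least $t\tau$ representations. The second term is dominated by the first, since $(t\tau)^2\le t\cdot t|U|\cdot|U|\le|Y|^2|S||U|$.
\end{proof}

We next recall from \cite{Mu} the link with the affine group. The matrices
$\left(\begin{smallmatrix}a_1&c_1\\ c_3&a_2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}a_3&c_2\\ c_4&a_4\end{smallmatrix}\right)$ commute precisely when the vectors $(c_1,c_3,a_1-a_2)$ and $(c_2,c_4,a_3-a_4)$ are linearly dependent. If no $c_i$ vanishes, this says that
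\begin{equation}\label{system}
c_1/c_2=c_3/c_4\qquad\text{and}\qquad c_2(a_1-a_2)=c_1(a_3-a_4).
\end{equation}
For finitely supported non-negative functions $f$ on $\RR^\times$ and $g$ on $\RR$, let $\cT(f,g)$ be the sum of $\prod_{i=1}^4f(c_i)g(a_i)$ over the solutions of \eqref{system}. We identify sets with their indicator functions.

If some $c_i$ vanishes in a commuting pair, then at least two do. If exactly two do, then one of the $a_i$ is determined by the other seven entries. Writing $\nu^*$ for the restriction of $\nu$ to $\RR^\times$, we see that these pairs contribute $O(\nu(0)^3+\nu(0)^2\n{\nu}_2^2)$ to $T(\mu_\nu)$. Thus
\begin{equation}\label{zeros}
T(\mu_\nu)=\cT(\nu^*,\nu)+O(\nu(0)^3+\n{\nu}_2^6),\qquad
T(\A)=\cT(\A\setminus\{0\},\A)+O(|\A|^5).
\end{equation}
Finally, $\cT(f,g)$ is the energy of the function on the affine group which gives the map $y\mapsto cy+a$ the weight $f(c)g(a)$. In any group, the fourth root of a weighted energy is subadditive under partitions of the support \cite[Lemma 2.6]{Mu}. So if the sets $C_i$ and $D_j$ partition the supports of $f$ and $g$, then
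\begin{equation}\label{triangle}
\cT(f,g)^{1/4}\le\sum_{i,j}\cT(f\one_{C_i},g\one_{D_j})^{1/4}.
\end{equation}

\section{Proofs of Theorems \ref{sharp} and \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $t\le\delta(\mu)$ be the measure of the scalar matrices. The centraliser of a non-scalar $2\times2$ matrix has dimension $2$, and so has measure at most $\delta(\mu)$. Therefore $T(\mu)\le t+(1-t)\delta(\mu)\le2\delta(\mu)-\delta(\mu)^2$.
\end{proof}

For general $d$, we first turn commutation into orthogonality.

\begin{lemma}\label{form}
There are a field $\KK\supseteq\FF$, a $\KK$-vector space $V$ of dimension $2d-2$ with a non-degenerate alternating form $\omega$, and a map $\phi:\M_d(\FF)\to V$, such that $XY=YX$ if and only if $\omega(\phi(X),\phi(Y))=0$.
\end{lemma}

\begin{proof}
Let $u,v$ be column vectors whose $2d$ entries are independent indeterminates, and let $\KK=\FF(u,v)$. Equip $\KK^d\times\KK^d$ with the form $\omega((\xi,\eta),(\xi',\eta'))=\xi\cdot\eta'-\xi'\cdot\eta$, and set $\phi(X)=(X^{\mathsf T}u,Xv)$. Then
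\[
\omega(\phi(X),\phi(Y))=u^{\mathsf T}(XY-YX)v,
\]
which vanishes in $\KK$ if and only if $XY=YX$. Every $\phi(X)$ is orthogonal to $\phi(I)\ne0$, so we may pass to $V=\phi(I)^\perp/\KK\phi(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Push $\mu$ forward to $V$, keeping the same name, and write $T=T(\mu)>0$. It suffices to find two mutually orthogonal subspaces of $V$ with measures at least $T^r/(16d)$ and $T^s/(16d)$. Their preimages under $\phi$ then generate the required algebras.

Sample $x_1,\dots,x_s,y_1,\dots,y_r$ independently from $\mu$. Let $U$ be the span of the $x_i$, let $W$ be the span of the $y_j$, and let $Z$ be the probability that $U\perp W$. Two applications of Jensen's inequality give
\[
Z=\mathbb E\,\mu(W^\perp)^s\ge\big(\mathbb E\,\mu(W^\perp)\big)^s=\big(\mathbb E\,\mu(x_1^\perp)^r\big)^s\ge T^{rs}.
\]
From now on we condition on $U\perp W$. This reweights the law of $(y_1,\dots,y_r)$ by $\mu(W^\perp)^s/Z$. Hence the event $\mu(W^\perp)<T^r/4$ has probability at most $(T^r/4)^s/Z\le1/4$. Symmetrically, the event $\mu(U^\perp)<T^s/4$ has probability at most $1/4$.

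Given the $y_j$, the $x_i$ are independent samples from $\mu$ conditioned on $W^\perp$. Let $U_i$ be the span of $x_1,\dots,x_{i-1}$. For each $i$, the event
\[
x_i\in U_i\quad\text{and}\quad\mu(U_i)<\mu(W^\perp)/(4d)
\]
therefore has probability at most $1/(4d)$. The same holds with the roles of the $x_i$ and $y_j$ reversed. Since $1/2+(2d-2)/(4d)<1$, there is an outcome in which none of these events occurs.

Fix such an outcome. If the $x_i$ are linearly dependent, then $\mu(U)\ge\mu(W^\perp)/(4d)\ge T^r/(16d)$, and we take the pair $(U,U^\perp)$. If the $y_j$ are dependent, we likewise take $(W^\perp,W)$. Otherwise $\dim U+\dim W=\dim V$, so $U=W^\perp$ and we take $(W^\perp,U^\perp)$.
\end{proof}

Corollary \ref{cor} follows from the case $r=s=d-1$, the inequality $(16d)^{1/(d-1)}\le32$ and the next lemma. The reduction to matrix units in its proof goes back to Malcev's work \cite{Ma} on commutative subalgebras.

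\begin{lemma}\label{schur}
If subspaces $\sU,\sV$ of $\M_d(\FF)$ commute with each other, then one of them has dimension at most $\lfloor d^2/4\rfloor+1$.
\end{lemma}

\begin{proof}
Grade the algebra $\M_d(\FF)$ by giving $E_{ij}$ degree $2^j-2^i$. Replace each subspace by the span of the top-degree components of its elements. This preserves the dimensions and the commutation. The off-diagonal units have distinct non-zero degrees. So $\sU$ is now spanned by some diagonal matrices and the $E_{ij}$ with $(i,j)$ in a set $R_1$ of off-diagonal pairs, and similarly $\sV$ gives a set $R_2$.

Let $k(R)$ be the number of connected components of $R$, viewed as an undirected graph on $[d]$. A diagonal matrix commutes with an off-diagonal $E_{ij}$ only if its $i$th and $j$th entries agree. Thus
\[
\dim\sU\le|R_1|+k(R_2)\qquad\text{and}\qquad\dim\sV\le|R_2|+k(R_1).
\]
As $d\le\lfloor d^2/4\rfloor+1$, we may assume that $R_1$ and $R_2$ are non-empty. Off-diagonal units $E_{ij}$ and $E_{jl}$ never commute, so there are $P,Q\subset[d]$ with $R_1\subseteq P\times Q$ and $R_2\subseteq Q^c\times P^c$. Put $p=|P|$ and $q=|Q|$. By symmetry, we may assume that $p+q\le d$. If $p+q\le d-2$, then
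\[
\dim\sU\le pq+d\le\lfloor(d-2)^2/4\rfloor+d=\lfloor d^2/4\rfloor+1.
\]

Suppose that $p+q\in\{d-1,d\}$. Adding a pair to $R$ never decreases $|R|+k(R)$. The set of all off-diagonal pairs in $P\times Q$ has $pq-|P\cap Q|$ elements and $1+|P^c\cap Q^c|$ components. The corresponding set for $Q^c\times P^c$ has $(d-p)(d-q)-|P^c\cap Q^c|$ elements and $1+|P\cap Q|$ components. Hence
\[
\dim\sU+\dim\sV\le pq+(d-p)(d-q)+2\le2\lfloor d^2/4\rfloor+3,
\]
which proves the lemma.
\end{proof}

We end this section with the examples promised after Corollary \ref{cor}. Let $m=d-2\ge1$, let $Z\subseteq\FF$ be finite, and let $\mu$ be uniform on the matrices
\[
H(x,y)=\sum_{i=1}^m(x_iE_{1,i+1}+y_iE_{i+1,d}),\qquad x,y\in Z^m.
\]
The matrices $H(x,y)$ and $H(x',y')$ commute if and only if $x\cdot y'=x'\cdot y$. Of two orthogonal subspaces for this symplectic form, one has dimension at most $m$. So whenever $\sU$ and $\sV$ commute with each other, one of them has measure at most $|Z|^{-m}$. Moreover, $x\cdot y'$ and $x'\cdot y$ are independent and identically distributed. This gives $T(\mu)\ge1/q$ if $Z=\FF=\FF_q$, and $T(\mu)\ge1/(mN^2)$ if $Z=[N]\subset\RR$. The exponent $d-1$ therefore cannot be taken below $d-2$ over finite fields, or below $(d-2)/2$ over $\RR$.

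For $d=2$, the uniform measure on $X_1,\dots,X_N$ shows that the exponent $1$ is needed. For $d=3$, take $xx^{\mathsf T}$ with $x$ uniform in $\FF_q^3$. Two such matrices commute exactly when the vectors are orthogonal or parallel, so $T(\mu)\ge1/q$. If $\sU$ contains matrices from two different directions, then $\sV$ contains matrices from at most three directions. One of the two measures is thus $O(q^{-2})$, and the exponent $2$ is needed.

\section{Proof of Theorem \ref{sets}}

Let $C\subset\RR^\times$ and $D\subset\RR$ have at most $n$ elements. By \eqref{zeros}, it suffices to prove that $\cT(C,D)\lesssim n^{49/9}$. For $B\subseteq C$, write $\cE(B)=\sum_{x\ne0}\rho_B(x)^2$. The following estimate is the heart of the proof.

\begin{proposition}\label{key}
Let $B\subseteq C$, let $S\subset\RR^\times$ be finite and let $\theta\ge1$. Suppose that for each $b\in B$ there are at least $\theta$ elements $s\in S$ with $bs\in C$. Then
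\[
\cE(B)\lesssim n^{29/9}|B|^{23/18}|S|^{5/18}\theta^{-1/3}.
\]
\end{proposition}

\begin{proof}
We may assume that $\cE(B)>0$. The hypothesis implies that $\sum_{s\in S}\rho_C(xs)\ge\theta\rho_B(x)$ for every $x$. The functions $\rho_B$ and $\rho_C$ are even and take integer values at most $n^2$. Dyadic pigeonholing therefore gives a set $U=-U\subset\RR^\times$, numbers $\lambda,\lambda'\ge1$ and $t>0$ with the following properties. We have $\lambda\le\rho_B<2\lambda$ on $U$, and
\[
\cE(B)\lesssim\lambda^2|U|,\qquad\theta\lambda\lesssim t\lambda'.
\]
Furthermore, each $u\in U$ has at least $t$ elements $s\in S$ with $\rho_C(us)\ge\lambda'$.

The set $Y=\{y:\rho_C(y)\ge\lambda'\}$ has size $O(n^6/\lambda'^3)$ by Lemma \ref{rho}. Since $t\le|S|$, Lemma \ref{third} gives
\begin{equation}\label{e3}
\sum_xr_U(x)^3\lesssim\frac{n^{12}|S|^2|U|^2}{\lambda'^6t^3}\le\frac{n^{12}|S|^5|U|^2}{(t\lambda')^6}\lesssim\frac{n^{12}|S|^5|U|^2}{(\theta\lambda)^6}.
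\end{equation}

For $b\in B$, define symmetric matrices indexed by $D$ by
\[
M_b(a,a')=\one_U(b(a-a'))\qquad\text{and}\qquad R_b(a,a')=\rho_B(b(a-a')).
\]
We shall estimate $\Sigma=\sum_{b\in B}\tr(M_bR_bM_b)$ in two ways. As $\rho_B$ is a sum of autocorrelations, $R_b$ is positive semidefinite. Also $R_b\ge\lambda M_b$ entrywise. Let $\kappa_b$ be the largest eigenvalue of $M_b$, and let $v$ be a non-negative unit eigenvector for it. Then
\[
\tr(M_bR_bM_b)\ge\langle R_bM_bv,M_bv\rangle=\kappa_b^2\langle R_bv,v\rangle\ge\lambda\kappa_b^3.
\]
Testing $M_b$ on the constant vector shows that $\sum_b\kappa_b\ge n^{-1}\sum_{u\in U}\rho_B(u)\ge\lambda|U|/n$. By H\"older's inequality,
\begin{equation}\label{below}
\Sigma\ge\lambda^4|U|^3n^{-3}|B|^{-2}.
\end{equation}

On the other hand, $\Sigma=\sum_{\alpha,\beta\in U}N(\alpha,\beta)\rho_B(\alpha-\beta)$, where $N(\alpha,\beta)$ counts the $(b,a_0,a_1,a_2)\in B\times D^3$ with $b(a_1-a_0)=\alpha$ and $b(a_2-a_0)=\beta$. Consider two quadruples $(b,a_0,a_1,a_2)$ and $(b',a_0',a_1',a_2')$ with the same $\alpha,\beta\in U$. The three points $(a_i,a_i')$ lie on a line of slope $b/b'$, and the first two are distinct. These points and $b$ determine $b'$, so \eqref{triples} gives $\sum_{\alpha,\beta\in U}N(\alpha,\beta)^2\lesssim|B|n^4$. The Cauchy--Schwarz and H\"older inequalities now yield
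\[
\Sigma\lesssim|B|^{1/2}n^2\Big(\sum_xr_U(x)\rho_B(x)^2\Big)^{1/2}
\le|B|^{1/2}n^2\Big(\sum_xr_U(x)^3\Big)^{1/6}\Big(\sum_x\rho_B(x)^3\Big)^{1/3}.
\]
Inserting \eqref{e3} and Lemma \ref{rho}, and comparing with \eqref{below}, we obtain
\[
\lambda^5|U|^{8/3}\lesssim n^{25/3}|B|^{19/6}|S|^{5/6}\theta^{-1}.
\]
Lemma \ref{rho} also gives $\lambda|U|^{1/3}\ll|B|^{2/3}n^{4/3}$. The product of these two inequalities is $(\lambda^2|U|)^3\lesssim n^{29/3}|B|^{23/6}|S|^{5/6}\theta^{-1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
Let $C_w=\{c\in C:cw\in C\}$, so that $\sum_w|C_w|\le n^2$. We sort the solutions of \eqref{system} by the value of $w=c_3/c_1=c_4/c_2$. This gives
\[
\cT(C,D)=\sum_w\sum_x\rho_{C_w}(x)^2\le n^5+\sum_w\cE(C_w),
\]
where $n^5$ bounds the terms with $x=0$. For powers of two $Q,\theta\le n$, define
\[
S_Q=\{w:Q\le|C_w|<2Q\},\qquad
C^{Q,\theta}=\{c\in C:\theta\le|\{s\in S_Q:cs\in C\}|<2\theta\}.
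\]
If $w\in S_Q$, then $C_w$ is the disjoint union over $\theta$ of the sets $B_{w,\theta}=C_w\cap C^{Q,\theta}$, and so $\cE(C_w)\lesssim\sum_\theta\cE(B_{w,\theta})$. We have
\[
|B_{w,\theta}||S_Q|\le2n^2\qquad\text{and}\qquad\sum_{w\in S_Q}|B_{w,\theta}|\le2\theta n.
\]
Applying Proposition \ref{key} with $S=S_Q$, we deduce that
\[
\sum_{w\in S_Q}\cE(B_{w,\theta})\lesssim n^{29/9}(n^2)^{5/18}\theta^{-1/3}\sum_{w\in S_Q}|B_{w,\theta}|\ll n^{43/9}\theta^{2/3}\le n^{49/9}.
\]
Summing over $Q$ and $\theta$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{measures}}

Theorem \ref{measures} follows from Theorem \ref{sets} and the case $\gamma=4/9$ of the next result.

\begin{proposition}\label{transfer}
Let $\gamma\ge0$, and suppose that $T(\A)\ll_\eps|\A|^{5+\gamma+\eps}$ for all $\eps>0$ and all finite $\A\subset\RR$. Then for $C\subset\RR^\times$ and $D\subset\RR$ with $|C|,|D|\le n$, one has
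\begin{equation}\label{asym}
\cT(C,D)\ll_\eps|C|^2|D|^2n^{1+\gamma+\eps}.
\end{equation}
Moreover, $T(\mu_\nu)\ll_\eps\n{\nu}_2^{6-2\gamma-\eps}+\nu(0)^3$ for every finitely supported probability measure $\nu$ on $\RR$.
\end{proposition}

\begin{proof}
We may assume that $C$ and $D$ are non-empty. Let $C'$ be a union of $\lfloor n/|C|\rfloor$ disjoint dilates of $C$, and let $D'$ be a union of $\lfloor n/|D|\rfloor$ disjoint translates of $D$. The system \eqref{system} is preserved by dilating the pairs $(c_1,c_2)$ and $(c_3,c_4)$ and by translating the pairs $(a_1,a_2)$ and $(a_3,a_4)$, all four independently. Hence
\[
\lfloor n/|C|\rfloor^2\lfloor n/|D|\rfloor^2\,\cT(C,D)\le\cT(C',D')\le T(C'\cup D')\ll_\eps n^{5+\gamma+\eps},
\]
which proves \eqref{asym}.

Now put $n=\n{\nu}_2^{-2}$ and choose $J$ with $n\le2^J<2n$. List the support of $\nu$ in decreasing order of mass. Cut this list into consecutive blocks $A_0,A_1,\dots$, where $|A_j|=2^{\min(j,J)}$, except that the last block may be shorter. Let $m_j$ be the largest mass in $A_j$. For $j\le J$ we have $2^jm_j^2\le1/n$, and for $j>J$ we have $m_j\le2^{-J}\nu(A_{j-1})$. Thus $\sum_jm_j|A_j|^{1/2}\lesssim n^{-1/2}$. By \eqref{triangle} and \eqref{asym},
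\[
\cT(\nu^*,\nu)\ll_\eps n^{1+\gamma+\eps}\Big(\sum_jm_j|A_j|^{1/2}\Big)^8\lesssim n^{-3+\gamma+\eps}.
\]
The result now follows from \eqref{zeros}.
\end{proof}

\section{Proofs of Proposition \ref{lower} and Theorem \ref{fields}}

Both proofs rest on the identity
\begin{equation}\label{ratio}
\cT(C,g)=\sum_z|C\cap zC|^2\sum_{a_1-a_2=z(a_3-a_4)}g(a_1)g(a_2)g(a_3)g(a_4).
\end{equation}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $s$ be large, let $y\ll s\log s$ be the $s$th prime, and put $N=2^s$ and $j=\lfloor s/(16\sqrt y)\rfloor$. Let $C$ be the set of squarefree products of the first $s$ primes, and let $\A=C\cup[N]$, so that $N\le|\A|\le2N$.

There are at least $(s/2j)^{2j}$ fractions $z=u/v$ in which $u,v\in C$ are coprime and have $j$ prime factors each. For each of them, $|C\cap zC|=4^{-j}N$. Taking $a_2,a_4\le N/2$, and $a_1=a_2+ut$, $a_3=a_4+vt$ with $0\le t\le N/(2y^j)$, we find at least $N^3/(8y^j)$ solutions to $a_1-a_2=z(a_3-a_4)$ in $[N]$. By \eqref{ratio},
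\[
T(\A)\ge\frac{N^5}{8}\Big(\frac{s^2}{64j^2y}\Big)^j\ge\frac{4^jN^5}{8}.
\]
Since $j\gg\sqrt{s/\log s}$, we are done.
\end{proof}

For the rest of the paper we assume Conjecture \ref{conj}. Let $C\subset\RR^\times$, let $g\ge0$, and suppose that $C$ and the support of $g$ have at most $n$ elements. We claim that
\begin{equation}\label{weighted}
\cT(C,g)\ll_\eps n^\eps|C|^2\big(\n{g}_{4/3}^4+|C|\n{g}_2^4\big).
\end{equation}
Indeed, cut the support of $g$, in decreasing order of weight, into blocks $D_j$ of size $2^j$, the last possibly shorter. On $D_j$ we have $g^4\le\min(2^{-3j}\n{g}_{4/3}^4,2^{-2j}\n{g}_2^4)$. By \eqref{asym}, we also have $\cT(C,D_j)\ll_\eps n^\eps|C|^22^{2j}(2^j+|C|)$. The claim follows from \eqref{triangle}.

\begin{proof}[Proof of Theorem \ref{fields}]
We may pass to a subsequence along which $\mathrm{rd}(K_i)$ tends to its lower limit, and assume that $\mathrm{rd}(K_i)\le R$ throughout. Let $K=K_i$ have degree $k$, discriminant $\Delta$ and ring of integers $\cO$. We write $a_1,\dots,a_k$ for the conjugates of $a\in K$, so that $\cO$ is a lattice in $\RR^k$ of covolume $\Delta^{1/2}$. When applying \eqref{weighted}, we regard $K$ as a subfield of $\RR$.

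Fix an integer $J\ge1$ and a number $y\ge2$ exceeding every prime in $\cP$. Then fix $X$ large in terms of $R,\cP,J,y$, and let $k\to\infty$. Implied constants may depend on $R,\cP,J,y$, but not on $X$ or $k$. The terms $o(k)$ may also depend on $X$.

Let $S$ be the set of prime ideals of norm at most $y$, so that $|S|\le ky$. For non-zero $x\in\cO$, let $\fa(x)$ be the part of the ideal $(x)$ coprime to $S$. Define
\[
f(a)=\prod_{v=1}^k(1+a_v^2/X^2)^{-3/4},\qquad
\Omega=\Big\{a\in\cO:\prod_{v=1}^k(1+|a_v|)\le X^{6k}\Big\}.
\]
The shape of $f$ is that of Lieb's extremiser \cite{Li} for the Hardy--Littlewood--Sobolev inequality. We shall bound, from above and from below, the sum
\[
\Sigma=\sum_{a,b\in\Omega,\ a\ne b}f(a)f(b)\,N\fa(a-b)^{-1/2}.
\]

\emph{Step 1: norms of $f$.} A non-zero algebraic integer has a conjugate of absolute value at least $1$. So $a\mapsto(\lfloor a_v\rfloor)_v$ is injective on $\cO$, and comparison with sums over $\mathbb Z^k$ gives
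\begin{equation}\label{crude}
|\Omega|=O(X^{12})^k,\qquad\n{f}_2^2\le\n{f}_1=O(X)^k,\qquad\sum_{a\in\cO\setminus\Omega}f(a)=O(1)^k.
\end{equation}
For the last bound, note that $f(a)\le O(1)^k\prod_v(1+|a_v|)^{-5/4}$ outside $\Omega$.

The dual lattice $\cO^*$ is the inverse different. Its non-zero elements have norm at least $1/\Delta$ in absolute value, so $|\xi|_1\ge k/R$ for each of them by the inequality of arithmetic and geometric means. By packing, at most $(2m+1)^k$ points of $\cO^*$ satisfy $|\xi|_1\le mk/R$. As $X$ is large, Poisson summation gives
\begin{equation}\label{norm}
\n{f}_{4/3}^{4/3}=\Delta^{-1/2}(\pi X)^k\sum_{\xi\in\cO^*}e^{-2\pi X|\xi|_1}\le2\Delta^{-1/2}(\pi X)^k.
\end{equation}

\emph{Step 2: an almost invariant set of $S$-units.} For $z\in K^\times$, put
\[
h(z)=\sum_v\big|\log|z_v|\big|+\sum_{\fp}|\ord_\fp z|\log N\fp.
\]
By the product formula, $h(a-b)\le24k\log X$ for distinct $a,b\in\Omega$. Let $G_j$ be the set of $S$-units $z$ with $h(z)\le48jk\log X$. Then $G_1G_{j-1}\subseteq G_j$.

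An $S$-unit $z$ is determined by the signs of its conjugates and the integers $\lfloor\log_2|z_v|\rfloor$ and $\ord_\fp z$, $\fp\in S$. Indeed, if $z'$ has the same data, then $z/z'-1$ is an algebraic integer with all conjugates in $(-1,1)$. For $z\in G_j$ with $j\ge1$, these integers form a vector of dimension at most $2ky$ and of $\ell^1$-norm at most $kt$, where $t=100j\log X$. Since $\sum_{m\in\mathbb Z}e^{-|m|/t}\le3t$, it follows that $|G_j|\le(2e)^k(3t)^{2ky}$. For $j\le\lceil\log X\rceil$, this is at most $X^{k/(2y)}$.

By pigeonholing, some $1\le j\le\lceil\log X\rceil$ satisfies $|G_j|\le e^{k/(2y)}|G_{j-1}|$. The set $C=G_j$ then has
\begin{equation}\label{folner}
|C|\le X^{k/2}\qquad\text{and}\qquad|C\cap zC|\ge e^{-k/(2y)}|C|\quad\text{for all }z\in G_1.
\end{equation}

\emph{Step 3: the upper bound.} Let $F(\fa)$ be the sum of $f(a)f(b)$ over distinct $a,b\in\Omega$ with $\fa(a-b)=\fa$. Two differences with the same ideal $\fa$ have their ratio in $G_1$. We apply \eqref{ratio} and \eqref{weighted} with $g=f\one_\Omega$. Since $\eps$ is arbitrary, \eqref{crude}, \eqref{norm} and \eqref{folner} give
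\[
\sum_\fa F(\fa)^2\le e^{k/y+o(k)}\big(\n{f}_{4/3}^4+X^{k/2}\n{f}_2^4\big)\le e^{k/y+o(k)}\Delta^{-3/2}(\pi X)^{3k}.
\]

The ideals that occur are coprime to $S$ and have norm at most $X^{12k}$. For $1<\sigma\le2$, the Hadamard factorisation of $\zeta_K$ gives the standard bound (see \cite{St})
\[
-\frac{\zeta_K'}{\zeta_K}(\sigma)\le\frac1{\sigma-1}+\frac1\sigma+\frac12\log\Delta.
\]
Taking $\sigma=1+k^{-1/2}$, we find that the sum of $1/N\fa$ over these ideals is at most
\[
X^{12\sqrt k}\prod_{N\fp>y}(1-N\fp^{-\sigma})^{-1}\le X^{12\sqrt k}\exp\Big(-\frac{\zeta_K'(\sigma)}{\zeta_K(\sigma)\log y}\Big)\le e^{o(k)}R^{k/(2\log y)}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{upper}
\Sigma\le e^{\eta k+o(k)}\Delta^{-3/4}(\pi X)^{3k/2},\qquad\text{where }\eta=\frac1{2y}+\frac{\log R}{4\log y}.
\end{equation}

\emph{Step 4: the lower bound.} For $x\in\cO$, define
\[
w_\infty(x)=\prod_v(1+x_v^2)^{-1/4},\qquad w_0(x)=\prod_{p\in\cP}\prod_{\fp\mid p}p^{\min(\ord_\fp x,J)/2}.
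\]
Then $w_\infty(x)w_0(x)\le N\fa(x)^{-1/2}$ for $x\ne0$. Each $p\in\cP$ lies below $k$ primes of norm $p$. Expanding the product, we may therefore write $w_0=\sum_\fb c_\fb\one_\fb$, a finite sum over ideals with $c_\fb\ge0$ and $\sum_\fb c_\fb/N\fb=\sigma_J^k$, where
\[
\sigma_J=\prod_{p\in\cP}\Big(1+\sum_{i=1}^J\frac{p^{i/2}-p^{(i-1)/2}}{p^i}\Big)\longrightarrow\prod_{p\in\cP}(1+p^{-1/2})\qquad(J\to\infty).
\]

For $\alpha>0$, the function $(1+x^2)^{-\alpha}$ is a positive mixture of centred Gaussians. Hence so is $f(a)f(b)w_\infty(a-b)$, as a function on $\RR^{2k}$. By Poisson summation, its sum over any lattice is at least its integral divided by the covolume. The lattice $\{(a,b)\in\cO^2:a-b\in\fb\}$ has covolume $\Delta N\fb$, so
\[
\sum_{a,b\in\cO}f(a)f(b)w_\infty(a-b)w_0(a-b)\ge\Delta^{-1}(X^{3/2}I_X\sigma_J)^k,
\]
where
\[
I_X=\iint_{\RR^2}\frac{ds\,dt}{(1+s^2)^{3/4}(1+t^2)^{3/4}(X^{-2}+(s-t)^2)^{1/4}}.
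\]
By \eqref{crude}, the terms with $a=b$ and the terms with $(a,b)\notin\Omega^2$ contribute $O(X)^k$. This is negligible for large $X$, and so $\Sigma\ge\frac12\Delta^{-1}(X^{3/2}I_X\sigma_J)^k$.

Comparing this with \eqref{upper} and letting $k\to\infty$, we obtain
\[
\liminf_{i\to\infty}\mathrm{rd}(K_i)^{1/4}\ge e^{-\eta}\pi^{-3/2}I_X\sigma_J.
\]
By monotone convergence and the substitutions $s=\tan\theta$ and $t=\tan\varphi$,
\[
\lim_{X\to\infty}I_X=\int_{-\pi/2}^{\pi/2}\int_{-\pi/2}^{\pi/2}|\sin(\theta-\varphi)|^{-1/2}\,d\theta\,d\varphi=\pi^{3/2}\frac{\Gamma(1/4)}{\Gamma(3/4)}.
\]
Letting $X$, and then $y$ and $J$, tend to infinity proves Theorem \ref{fields}.
\end{proof}

\end{document}
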